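\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ver}{\mathsf{Verifiable}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\triv}{\mathtt{triv}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Refute}{\mathrm{Refute}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cH}{\mathsf{H}}

\title{The Heyting Algebra of Search Problems from a Single Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-David and Ebtehaj recently proved that the complexity classes of
verifiable search problems form a complete Heyting algebra, whose negation
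comes from refuting algorithms and whose arrow comes from refuting
reductions. We give a short, self-contained proof of this theorem.

We treat algorithms and reductions alike as strategies in a game. One lemma,
valid for every game with a fixed number of rounds, says which problems reduce
to the task of refuting a strategy. Its one-round case gives the negation and
its two-round case gives the arrow. The proof needs no distributive law and
never compares one refutation task with another.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of Ben-David and Ebtehaj \cite{BE26},
which ties the ordering of search problems by reductions to the task of
finding bugs in programs. We recall their definitions in
Section~\ref{sec:background} and state the theorem in
Section~\ref{sec:results}. Section~\ref{sec:techniques} describes the change
of viewpoint that shortens its proof.

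\subsection{Background: search problems and refutation tasks}
\label{sec:background}

\paragraph{Problems and reductions.}
A \emph{search problem} is a binary relation $S$ on $\{0,1\}^*$. We write
$S(x,y)$ when $y$ solves the instance $x$. Solutions need not exist, and they
need not be short. The problems that are decidable in polynomial time as
relations form the set $\Ver$. Those among them that can also be solved in
polynomial time form $\FP$. In the problem $\triv$, every string solves every
instance. We write $R\le S$ if there are polynomial-time functions $F,G$ with
\[S(F(x),y)\ \Longrightarrow\ R(x,G(x,y))\qquad\text{for all }x,y.\]
We call $F(x)$ the \emph{query} and $y$ the \emph{answer}.

\paragraph{Meets and joins.}
An instance of $S_0\vee S_1$ is a pair $\langle x,b\rangle$ with
$b\in\{0,1\}$, and its solutions are the $y$ with $S_b(x,y)$. An instance of
$S_0\wedge S_1$ is a pair $\langle x_0,x_1\rangle$, and its solutions are the
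pairs $\langle y,b\rangle$ with $S_b(x_b,y)$. Here and below, every string
counts as a solution to a malformed instance.

\paragraph{Refutation tasks.}
Put $p_k(n)=n^k+k$. For a given $k$, a Turing machine $M$ \emph{times out} on
arguments of total length $n$ if it runs for more than
$p_k(n+|\langle M\rangle|)$ steps on them.
\begin{itemize}
\item An instance of $\neg_kR$ is a machine $\langle A\rangle$. A solution is
a string $x$ such that $A(x)$ times out or $R(x,A(x))$ is false.
\item An instance of $R\to_kS$ is a pair of machines $\langle f,g\rangle$. A
solution is a pair $\langle x,y\rangle$ such that $f(x)$ or $g(x,y)$ times
out, or else $S(f(x),y)$ is true and $R(x,g(x,y))$ is false.
\end{itemize}

\paragraph{Complexity classes.}
For a problem or a set of problems $X$, let $\dn X$ be the set of verifiable
problems that reduce to $X$, or to some member of $X$. A \emph{class} is an
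ideal of $\Ver$, that is, a nonempty set $\cA=\dn\cA$ closed under $\vee$. The
classes, ordered by inclusion, make up the \emph{ideal completion} of $\Ver$.
To call this order a \emph{complete Heyting algebra} means that it has all
meets and joins, and that for any $\cA,\cB$ there is a largest class, written
$\cA\to\cB$, whose meet with $\cA$ lies inside $\cB$. The negation $\neg\cA$
is the arrow from $\cA$ to the bottom element.

\subsection{Our results}\label{sec:results}

Our contribution is a new proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.4]{BE26}}]\label{thm:main}
Under inclusion, the classes form a complete Heyting algebra, in which:
\begin{enumerate}
\item $\FP$ is the bottom.
\item $\Ver$ is the top.
\item The meet of any family of classes is its intersection.
\item The join of any family of classes is $\dn X$, where $X$ consists of the
finite joins of problems from the union of the family.
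\item $\neg\cA=\{T\in\Ver:\ \forall R\in\cA\ \exists k\ \ T\le\neg_kR\}$.
\item $(\cA\to\cB)=\{T\in\Ver:\ \forall R\in\cA\ \exists S\in\cB\ \exists k
\ \ T\le(R\to_kS)\}$.
\item For verifiable $R$ and $S$,
\begin{align*}
\dn R\wedge\dn S&=\dn(R\wedge S), & \dn R\vee\dn S&=\dn(R\vee S),\\
\neg\dn R&=\dn\{\neg_kR\}_k, & (\dn R\to\dn S)&=\dn\{R\to_kS\}_k.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Our techniques}\label{sec:techniques}

\paragraph{Win or solve.}
An algorithm plays a game of one round: it receives an instance and replies
with a solution. A reduction plays two rounds: it receives an instance and
replies with a query, then receives an answer and replies with a solution. So
$\neg_kR$ and $R\to_kS$ both ask us to defeat a given strategy. For every
game, we show that $T$ reduces to this task exactly when a polynomial-time
player who holds an instance of $T$ can always \emph{win the game or solve
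that instance} (Lemma~\ref{lem:game}). This is the only part of the argument
that deals with programs and clocks, and it mentions neither meets nor
verifiers.

\paragraph{Reading off the algebra.}
In the one-round game, ``win or solve $T$'' means ``solve $R$ or solve $T$'',
which is the problem $R\wedge T$. In the two-round game it means the same
thing with the help of one query to $S$, which is the statement
$R\wedge T\le S$. The right side of item 6 is therefore the set of $T$ with
$R\wedge T\in\cB$ for all $R\in\cA$. We check directly that this set is the
arrow. Its existence thus comes out of the same argument as its description.

\subsection{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
\cite{BE26}. The two operations on programs that we use, clocked simulation
and hardwiring of an input, also drive its modus ponens and deduction lemmas.
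That paper also notes that those lemmas yield distributivity
\cite[Lemma 3.1]{BE26}, and we close the arrow under joins by the same
standard reasoning. Section~\ref{sec:discussion} compares the two proofs.

The lattice operations are older. Pauly \cite{Pau17} showed in great
generality that many-one degrees of search problems form a distributive
lattice, and Higuchi and Pauly \cite{HP13} studied which Weihrauch lattices
are Heyting algebras. For earlier work on refutation tasks, see
\cite{Kab01,GST07,LLR24}.

Viewing a reduction as a strategy is familiar, for instance from Hirschfeldt
and Jockusch \cite{HJ16}. Corollary~\ref{cor:adjoint} is close in spirit to
the closed structure of de Paiva's Dialectica categories \cite{dP91}. Its pair
of candidate answers is Blass's ``provisional par'' \cite{Bla95}, and testing
one candidate to choose between the two is the device that handles contraction
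in G\"odel's Dialectica interpretation \cite{God58}. We use no theorem from
any of these works.

\subsection{AI statement}

An AI model produced the proof and the text of this note. The proof has not
been checked with a proof assistant.

\section{Search problems and their classes}

\subsection{Preliminaries: encodings and machines}

Tuples are encoded and decoded in polynomial time, and a $1$-tuple is just its
entry. When we describe a reduction, its behavior on malformed instances does
not matter. Neither does its behavior on wrongly shaped answers to a
well-formed query. In those cases it outputs the empty string $\varepsilon$.
For a tuple $\bar x$ of strings, $|\bar x|$ is their total length. We need two
elementary facts about Turing machines.

\paragraph{Simulation.}
The first $s$ steps of a machine $M$ on $\bar x$ can be simulated in time
polynomial in $s+|\langle M\rangle|+|\bar x|$.

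\paragraph{Hardwiring.}
Let $\phi(t,\bar x)$ be a polynomial-time function. From $t$ we can build, in
polynomial time, a machine $M_t$ that computes $\phi(t,\cdot)$: it writes down
$t$ using one state per bit, and then runs a fixed machine for $\phi$. Since
$|t|\le|\langle M_t\rangle|$, its running time is at most
$q(|\bar x|+|\langle M_t\rangle|)$ for a polynomial $q$ independent of $t$.
For all large $k$ we have $q\le p_k$ on all of $\mathbb N$, and then no $M_t$
ever times out.

\subsection{Meets and joins}

\begin{lemma}\label{lem:lattice}
The relation $\le$ is a preorder on search problems. In it, $\vee$ is a least
upper bound and $\wedge$ is a greatest lower bound, and both preserve
verifiability. A problem solvable in polynomial time reduces to every problem,
and a problem that reduces to $\triv$ is solvable in polynomial time.
\end{lemma}

\begin{proof}
Passing the instance and the answer through unchanged gives $S\le S$.
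Reductions $(F,G)$ and $(F',G')$ compose to the one that queries $F'(F(x))$
and returns $G(x,G'(F(x),y))$.

For $S_b\le S_0\vee S_1$, query $\langle x,b\rangle$ and return the answer. If
$(F_b,G_b)$ reduces $S_b$ to $T$ for $b=0,1$, then $S_0\vee S_1\le T$: on
$\langle x,b\rangle$, query $F_b(x)$ and return $G_b(x,y)$.

For $S_0\wedge S_1\le S_b$, query $x_b$ and return $\langle y,b\rangle$. If
$(F_b,G_b)$ reduces $T$ to $S_b$ for $b=0,1$, then $T\le S_0\wedge S_1$: on
$t$, query $\langle F_0(t),F_1(t)\rangle$, and on the answer
$\langle y,b\rangle$ return $G_b(t,y)$.

A verifier for either construction checks the format, reads $b$, and calls the
verifier of $S_b$. Finally, an algorithm is a reduction that ignores its
answer, and a reduction $(F,G)$ to $\triv$ gives the algorithm
$x\mapsto G(x,\varepsilon)$.
\end{proof}

\section{Refutation games and Heyting arrows}

\subsection{The win-or-solve lemma}

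\begin{definition}
An \emph{$m$-round game} is any predicate $P(x_1,a_1,\dots,x_m,a_m)$ on
strings. A \emph{strategy} is a tuple of functions $(f_1,\dots,f_m)$. It
\emph{wins against} $\bar x=(x_1,\dots,x_m)$ if $P$ holds for the replies
$a_i=f_i(x_1,\dots,x_i)$.

An instance of the search problem $\Refute_k(P)$ is a strategy given as a
tuple of $m$ machines. A solution is a tuple $\bar x$ such that some
$f_i(x_1,\dots,x_i)$ times out, or the strategy does not win against $\bar x$.
\end{definition}

Both refutation tasks are literally of this form:
\begin{align*}
\neg_kR&=\Refute_k(P)&&\text{for}\quad P(x,u)=R(x,u),\\
(R\to_kS)&=\Refute_k(P)&&\text{for}\quad
P(x,z,y,u)=\bigl[S(z,y)\Rightarrow R(x,u)\bigr].
\end{align*}
By simulation, $\Refute_k(P)$ is verifiable whenever $P$ is decidable in
polynomial time.

\begin{lemma}[Win or solve]\label{lem:game}
For any $m$-round game $P$ and any search problem $T$, the following are
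equivalent.
\begin{enumerate}
\item[(i)] $T\le\Refute_k(P)$ for all sufficiently large $k$.
\item[(ii)] $T\le\Refute_k(P)$ for some $k$.
\item[(iii)] There are polynomial-time functions $\phi_1,\dots,\phi_m,h$ such
that for all $t$ and $\bar x$, the strategy
$\phi^t=(\phi_1(t,\cdot),\dots,\phi_m(t,\cdot))$ wins against $\bar x$, or
$T(t,h(t,\bar x))$ holds.
\end{enumerate}
\end{lemma}

The idea is that the strategy $\phi^t$ is the query of the reduction, and $h$
is its way of using the answer.

\begin{proof}
Clearly (i) implies (ii).

Assume (ii), with reduction $(F,G)$. Let $\phi_i(t,x_1,\dots,x_i)$ be the
output of the $i$-th machine of $F(t)$ on $(x_1,\dots,x_i)$, with default
value $\varepsilon$ if that run times out or $F(t)$ is malformed. Since $k$ is
fixed, simulation computes $\phi_i$ in polynomial time. Let
$h(t,\bar x)=G(t,\langle\bar x\rangle)$. Suppose $\phi^t$ does not win against
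$\bar x$. If a default value was used, then $\langle\bar x\rangle$ solves
$F(t)$ for that reason. If none was used, the machines gave the same losing
replies as $\phi^t$, and again $\langle\bar x\rangle$ solves $F(t)$. Hence
$T(t,h(t,\bar x))$, which proves (iii).

Assume (iii). Let $F(t)$ be the tuple of machines obtained by hardwiring $t$
into $\phi_1,\dots,\phi_m$, and let $G(t,\langle\bar x\rangle)=h(t,\bar x)$.
For all large $k$, none of these machines ever times out. Every solution of
$F(t)$ is then a tuple $\bar x$ against which $\phi^t$ does not win, so
$h(t,\bar x)$ solves $t$. This proves (i).
\end{proof}

\begin{corollary}\label{cor:adjoint}
Let $R,S,T$ be search problems with $R$ verifiable. Then
\begin{align}
R\wedge T\le\triv&\iff T\le\neg_kR\ \text{ for some }k,\label{eq:neg}\\
R\wedge T\le S&\iff T\le(R\to_kS)\ \text{ for some }k.\label{eq:arrow}
\end{align}
In both lines, ``some $k$'' may be replaced by ``all sufficiently large $k$''.
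\end{corollary}

\begin{proof}
For our two games, condition (iii) asks respectively for polynomial-time
functions satisfying, for all values of the variables,
\begin{align*}
&R(x,g(t,x))\ \text{ or }\ T(t,h(t,x)),\\
S(f(t,x),y)\ \Longrightarrow\ {}&R(x,g(t,x,y))\ \text{ or }\ T(t,h(t,x,y)).
\end{align*}
In each case the goal is a pair of strings $(u,v)$ with $R(x,u)$ or $T(t,v)$.
Such pairs and the solutions of the instance $\langle x,t\rangle$ of
$R\wedge T$ can be turned into each other in polynomial time. A solution
$\langle u,b\rangle$ gives the pair $(u,u)$. A pair $(u,v)$ gives the solution
$\langle u,0\rangle$ if the verifier of $R$ accepts $(x,u)$, and
$\langle v,1\rangle$ otherwise. So the first condition says that $R\wedge T$
is solvable in polynomial time, and the second says that $R\wedge T$ reduces
to $S$, with query $f(t,x)$. Now apply Lemma~\ref{lem:game}.
\end{proof}

\subsection{Refutation classes are the arrows}

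\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The complete lattice.}
This part uses only Lemma~\ref{lem:lattice}. Each $\dn S$ is a class, and so
is $\Ver$. The class $\FP=\dn\triv$ lies inside every class. An intersection
of classes is therefore nonempty, and so is a class. The set $\dn X$ in item 4
is a class, taking the empty join to be $\triv$. It contains the given
classes, and it lies inside any class that contains them. This proves items
1--4. A problem lies below both $R$ and $S$ exactly when it lies below
$R\wedge S$, and a class contains both exactly when it contains $R\vee S$.
This proves the first two equations of item 7.

\medskip\noindent\emph{The arrow.}
Given classes $\cA$ and $\cB$, put
\begin{equation}\label{eq:H}
\cH=\{T\in\Ver:\ R\wedge T\in\cB\text{ for all }R\in\cA\}.
\end{equation}
The verifiable problem $R\wedge T$ is in $\cB$ exactly when it reduces to some
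$S\in\cB$. So by \eqref{eq:arrow}, $\cH$ is the right side of item 6. In that
form it visibly contains $\triv$ and is closed downwards in $\Ver$. To see
that it is closed under $\vee$, take $T_0,T_1\in\cH$ and $R\in\cA$, and let
$S=(R\wedge T_0)\vee(R\wedge T_1)\in\cB$. By \eqref{eq:arrow}, both $T_0$ and
$T_1$ reduce to $R\to_kS$ once $k$ is large, and hence so does $T_0\vee T_1$.
Thus $\cH$ is a class.

If $T\in\cA\cap\cH$, then $T\le T\wedge T\in\cB$. So
$\cA\cap\cH\subseteq\cB$. Conversely, let $\cC$ be a class with
$\cA\cap\cC\subseteq\cB$. For $T\in\cC$ and $R\in\cA$ we have
$R\wedge T\in\cA\cap\cC\subseteq\cB$, so $\cC\subseteq\cH$. Hence
$\cA\to\cB$ exists and equals $\cH$. The classes therefore form a complete
Heyting algebra, and item 6 holds.

\medskip\noindent\emph{The special cases.}
Taking $\cB=\dn\triv$ in \eqref{eq:H} and applying \eqref{eq:neg} gives
item 5. If $\cA=\dn R$, it is enough to test $R$ itself in \eqref{eq:H},
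because $R'\le R$ implies $R'\wedge T\le R\wedge T$. Thus a verifiable $T$ is
in $\neg\dn R$ exactly when $R\wedge T\le\triv$, and is in $\dn R\to\dn S$
exactly when $R\wedge T\le S$. Now \eqref{eq:neg} and \eqref{eq:arrow} are the
last two equations of item 7.
\end{proof}

\subsection{Discussion: where did the work go?}\label{sec:discussion}

The proof is now complete. Lemma~\ref{lem:lattice} and the complete-lattice
step are routine and agree with \cite{BE26}. The rest differs in three ways.
Lemma numbers in the following list refer to that paper.

\begin{enumerate}
\item \emph{One equivalence replaces six reductions.}
The original proof constructs reductions for distributivity (Lemma 2.14),
monotonicity in $k$ (Lemma 3.4), modus ponens (Lemma 3.5), deduction
(Lemma 3.6), and both directions between $\neg_kR$ and $R\to_k\triv$
(Lemma 3.8). The last two involve rewriting a given program while keeping it
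within its clock. Here modus ponens and deduction are a single formula read in
two directions, and negation is the case $m=1$ of the same lemma. Only one
running time has to be compared with a clock, that of a hardwired machine.

\item \emph{The Heyting property is not proved separately.}
The original obtains the arrow from finite distributivity, through infinite
distributivity (Lemmas 2.18 and 2.19), and identifies it afterwards. We
exhibit the arrow directly. Distributivity follows, since
$\cA\cap\bigvee_i\cB_i\subseteq\cC$ and
$\bigvee_i(\cA\cap\cB_i)\subseteq\cC$ both say that every $\cB_i$ lies inside
$\cA\to\cC$.

\item \emph{One formula covers all classes.}
The original treats principal arrows, general arrows and negations in turn,
with the help of a further monotonicity lemma (Lemmas 3.9--3.12). Here all
three are instances of \eqref{eq:H}.
\end{enumerate}

\paragraph{A fixed clock suffices.}
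The argument also shows that $k$ in item 6 can be taken to be a constant that
depends only on the machine model and the encodings. Given $T\in(\cA\to\cB)$
and $R\in\cA$, choose $S=R\wedge T\in\cB$. Condition (iii) then holds with
$f(t,x)=\langle x,t\rangle$ and
$g(t,x,\langle u,b\rangle)=h(t,x,\langle u,b\rangle)=u$. These functions do
not depend on $R$ or $T$, so neither does the threshold for $k$ obtained by
hardwiring.

\end{document}
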